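\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Act}{\mathcal{A}}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Local minimizers in Wasserstein quantization]
{Local minimizers and randomized Lloyd algorithms achieve the optimal
rate in Wasserstein quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

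\begin{document}

\begin{abstract}
We study the approximation of a probability measure by the uniform
measure on $N$ points, in the quadratic Wasserstein distance. The
measure has a density bounded from above and below on a convex body, a
triangulated surface or a simplex soup, of dimension $k\geq2$. The
problem is non-convex, and it has critical points whose error does not
tend to zero with $N$. We prove that, on convex bodies and connected
triangulated manifolds, \emph{every local minimizer} has the optimal
error $O(N^{-1/k})$, and that each of its Laguerre cells has diameter
$O(N^{-1/k})$. We then show that Lloyd's algorithm with a small random
jitter reaches the optimal order in $O(\log N)$ iterations. This holds
from any initial point cloud and on any simplex soup, without
genericity or connectedness conditions. Finally, on convex bodies,
plain gradient descent with small steps reaches this order in time
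$O(\log N)$, outside an exponentially small set of initial point
clouds. For this class of densities, these results close a gap left
open by M\'erigot, Santambrogio and Sarrazin.
\end{abstract}

\maketitle

\section{Introduction}

Optimal transport between a density and a point cloud can be computed
reliably \cite{AHA,KMT}, even when the density lives on a triangulated
surface or on a union of simplices \cite{MMT}. One of the main uses of
these solvers is to \emph{choose} the point cloud. One splits the
measure into $N$ cells of equal mass by solving a transport problem,
moves each point to the barycenter of its cell, and starts again. This
variant of Lloyd's algorithm \cite{Lloyd} is a standard tool for
stippling and sampling \cite{BSD,dG}, and M\'erigot, Meyron and Thibert
apply it to surfaces in \cite{MMT}. It works well in practice, although
the energy that it decreases is non-convex and has very bad critical
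points. In this article we show that the lack of convexity costs no
more than a constant factor.

\subsection{Uniform quantization problem}
Let $\mu$ be a probability measure with compact support
$K\subset\R^d$, and let $N\geq2$. A \emph{plan} is a family
$\pi=(\pi_1,\dots,\pi_N)$ of probability measures such that
$\frac1N\sum_i\pi_i=\mu$. For a point cloud $Y=(y_1,\dots,y_N)$ we put
$\delta_Y=\frac1N\sum_i\delta_{y_i}$. The \emph{uniform quantization
problem} is the minimization over $(\R^d)^N$ of
\[
 F(Y):=W_2^2(\mu,\delta_Y)
 =\min_{\pi}\frac1N\sum_{i=1}^N\int|x-y_i|^2\dd\pi_i(x).
\]
If $\pi$ is optimal and $\psi\in\R^N$ solves the dual problem (see
Section~\ref{sec:ot}), then $\pi_i$ is concentrated on the
\emph{Laguerre cell}
\[
 \Lag_i=\{x\in K\mid \forall j,\
 |x-y_i|^2+\psi_i\leq|x-y_j|^2+\psi_j\}.
\]
We call $b_i(Y)$ the barycenter of $\pi_i$, and we set
$b=(b_1,\dots,b_N)$. When there are several optimal plans we select one
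in such a way that $b$ is a Borel map, for instance by minimizing the
norm of $b(Y)$. Lloyd's algorithm is the iteration $Y\mapsto b(Y)$.

\begin{definition}[Soup measure]
A \emph{soup} is a finite family $\Sigma$ of compact convex subsets of
$\R^d$, called \emph{faces}, of dimensions $d_\sigma\geq2$. Its
dimension is $k=\max_\sigma d_\sigma$. A \emph{soup measure} is a
probability measure $\mu=\sum_{\sigma\in\Sigma}\mu_\sigma$, where the
$\mu_\sigma$ are mutually singular, and where $\mu_\sigma$ has a
density with respect to $\Haus^{d_\sigma}|_\sigma$ which lies between
two positive constants.
\end{definition}

Mutual singularity is no restriction for simplices, because overlapping
simplices can be subdivided. The definition therefore includes all the
regular simplicial measures of \cite{MMT}. It also includes densities
on a convex body.

Throughout the article $\mu$ is a soup measure and
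\[
 h:=N^{-1/k}.
\]
The letters $c,C$ denote positive constants that depend only on $\mu$
and $\Sigma$, and $a\lesssim a'$ means $a\leq Ca'$. Constants written
$c_k,C_k$ depend only on $k$. If $d_\sigma=k$, then $N$ balls of radius
$ch$ cover at most half of the mass of $\mu_\sigma$. Hence
\begin{equation}\label{eq:lower}
 W_1(\mu,\nu)\geq ch\quad
 \text{for every $\nu$ supported on $N$ points},
\end{equation}
and the best one can hope for is $F(Y)\lesssim h^2=N^{-2/k}$.

\begin{remark}\label{rem:strips}
Fixed points of Lloyd's algorithm can be far from this bound
\cite{MSS}. If $\mu$ is uniform on $[0,1]^2$ and
$y_i=(\frac{2i-1}{2N},\frac12)$, the cells are vertical strips, so that
$b(Y)=Y$ and $F(Y)\geq\frac1{12}$ for all $N$.
\end{remark}

\subsection{Local minimizers and Lloyd's algorithm}
Our first result is that all such bad critical points are unstable. It
requires two definitions. We denote by $Y^{i,v}$ the point cloud
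obtained from $Y$ by replacing $y_i$ with $y_i+v$.

\begin{definition}[Stable point cloud]
The point cloud $Y$ is \emph{stable} if, for every $i$, one has
$F(Y^{i,v})\geq F(Y)-o(|v|^2)$ as $v\to0$.
\end{definition}

Every local minimizer of $F$ is stable.

\begin{definition}[Well connected soup]
A soup is \emph{well connected} if it has a single face, or if it
consists of the $k$-simplices of a connected pure $k$-dimensional
simplicial complex with the following property. Any two $k$-simplices
containing a point $x$ are joined by a sequence of $k$-simplices
containing $x$, in which consecutive terms share a $(k-1)$-simplex.
\end{definition}

Connected triangulated manifolds, with or without boundary, are well
connected.

\begin{theorem}\label{th:local}
Assume that the soup is well connected, and let $Y$ be stable.
\begin{itemize}
\item Each cell $\Lag_i$ is contained in the ball $\B(y_i,CN^{-1/k})$.
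In particular $F(Y)\leq CN^{-2/k}$.
\item If the density is continuous on each face, then
$F(Y)\leq C_k\min F$ as soon as $N\geq N_0(\mu)$.
\end{itemize}
\end{theorem}

We next turn to algorithms. By Remark~\ref{rem:strips}, Lloyd's
algorithm must be perturbed if it is to succeed from every starting
point. It suffices to jitter an arbitrarily small fraction of the
points, at the scale $h$ of the optimal spacing.

\begin{algo}[Jittered Lloyd's algorithm]\label{algo}\
\begin{description}
\item[Input] A point cloud $Y^0\in(\R^d)^N$ and a number
$\varepsilon\in(0,1]$.
\item[For $n=0,1,\dots$] Draw independent vectors
$\xi_1,\dots,\xi_N\in\R^d$. With probability $1-\varepsilon$ the vector
$\xi_i$ is zero, and otherwise it is drawn from the density
proportional to $e^{-|x|/h}$. Set $Y^{n+1}=b(Y^n+\xi)$.
\end{description}
\end{algo}

\begin{theorem}\label{th:lloyd}
For every soup measure, every $\varepsilon\in(0,1]$ and every $Y^0$,
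the iterates of Algorithm~\ref{algo} satisfy
\[
 \E F(Y^n)\leq(1-c\varepsilon)^nF(Y^0)+CN^{-2/k}.
\]
\end{theorem}

Since $F(Y^1)\leq\diam(K)^2$, the optimal order is reached after
$O(\varepsilon^{-1}\log N)$ iterations. The soup may be disconnected,
its faces may have different dimensions, and the points of $Y^0$ may
all coincide.

On a convex body, randomness is needed only in the initialization. We
consider gradient descent for $F$, which takes the form \cite{MSS}
\begin{equation}\label{eq:gd}
 Y^{n+1}=(1-\tau)Y^n+\tau\,b(Y^n).
\end{equation}

\begin{theorem}\label{th:gd}
Assume that the soup consists of one convex body $K$ of dimension $d$.
Let $0<\tau\leq1/N$ and $n\tau\geq4\log N$. Then the iterates
\eqref{eq:gd} satisfy
\[
 \vol\bigl\{Y^0\in K^N\bigm| F(Y^n)>CN^{-2/d}\bigr\}
 \leq e^{-n\tau N}\vol(K^N).
\]
In particular $\lim_nF(Y^n)\leq CN^{-2/d}$ for almost every
$Y^0\in K^N$.
\end{theorem}

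If the initial points are independent, with densities at most
$m/\vol(K)$ on $K$, the probability of failure is thus at most
$(me^{-n\tau})^N$. Note that the step size is small, so that time
$\log N$ corresponds to $N\log N$ iterations when $\tau=1/N$.

\subsubsection*{Related work}
The asymptotic behaviour of $\min F$ is studied in \cite{MM,Q}. The
closest work to ours is that of M\'erigot, Santambrogio and Sarrazin
\cite{MSS}. For a density on a convex body, they prove that
$F(b(Y))\lesssim\eta^{1-d}/N$ when the points of $Y\in K^N$ are at
mutual distance at least $\eta$. They deduce a Polyak--\L ojasiewicz
inequality with this error term, and bounds for gradient descent. Since
$\eta\lesssim N^{-1/d}$, the error term is at best $N^{-1/d}$, the
square root of the optimal energy, and they leave this gap as an open
problem. Their result holds for any density, whereas we assume
two-sided bounds. Portales, Cazelles and Pauwels \cite{PCP} prove that
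Lloyd's iterates converge to a critical point when the density is
globally subanalytic, without estimating the energy of the limit. The
regularity of $F$ and a Langevin dynamics for it are studied in
\cite{GGZ}. For the sliced Wasserstein energy, second-order conditions
in a single point are used in \cite{SW} to bound the concentration of
local minimizers. General results on saddle points \cite{LSJR,JGNKJ}
say nothing on the value of the local minima, and randomly initialized
gradient descent may need exponential time to escape from saddles
\cite{Du}.

Several classical ideas enter the proofs. Lemma~\ref{lem:loop} is a
quantitative use of cyclical monotonicity \cite{Roc}. The random paths
of Lemma~\ref{lem:paths} are pencils of curves in the sense of Semmes
\cite{Semmes}. Lemma~\ref{lem:weight} uses the monotonicity argument
behind $L^\infty$ estimates for transport maps \cite{BJR}, and
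Lemma~\ref{lem:grad} is in the spirit of the stability estimates of
\cite{Gigli,CDM}. The use of volume expansion to control almost all
trajectories is as in Rantzer's theorem \cite{Rantzer}.

\subsubsection*{Applications}
Theorem~\ref{th:local} shows that any local minimizer has the main
properties that are sought in sampling and meshing.

\begin{corollary}\label{cor}
Assume that the soup is well connected and that $Y$ is stable.
\begin{enumerate}
\item For all $p\in[1,\infty]$ and all probability measures $\nu$
supported on $N$ points, $W_p(\mu,\delta_Y)\leq CW_p(\mu,\nu)$.
\item For all $f\in C^2(\R^d)$,
$\bigl|\int f\dd\mu-\frac1N\sum_if(y_i)\bigr|
\leq CN^{-2/k}\sup|\mathrm D^2f|$.
\item If $K$ is a convex body of dimension $d$, then
$\B(y_i,ch)\subset\Lag_i\subset\B(y_i,Ch)$. In particular the points
are at mutual distance at least $2ch$.
\end{enumerate}
\end{corollary}

\subsubsection*{Outline}
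Section~\ref{sec:ot} contains the basic inequality, which compares the
length of a cell with the energy gained by moving its point.
Theorem~\ref{th:local} and Corollary~\ref{cor} are proved in
Section~\ref{sec:local}. Section~\ref{sec:pl} establishes a
Polyak--\L ojasiewicz inequality with optimal error term, and
Section~\ref{sec:trace} a bound on the trace of the Hessian of $F$.
Theorems~\ref{th:lloyd} and~\ref{th:gd} are derived from these two
estimates in Section~\ref{sec:conv}.

\section{Optimal transport problem}\label{sec:ot}

In this section we study the effect of moving one point of $Y$. By
Kantorovich duality \cite[Theorem~5.10]{Villani},
\[
 F(Y)=\max_{\psi\in\R^N}\int\varphi\dd\mu-\frac1N\sum_j\psi_j,
 \qquad\text{where }\varphi(x)=\min_j|x-y_j|^2+\psi_j .
\]
Let $\psi$ be any maximizer, and let $\pi$ be any optimal plan, with
barycenters $b_j$. We introduce the \emph{slacks}
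\[
 s_j(x):=|x-y_j|^2+\psi_j-\varphi(x)\geq0,
\]
so that $\Lag_j=K\cap\{s_j=0\}$. Every plan $\tilde\pi$ satisfies
\begin{equation}\label{eq:slack}
 \sum_j\int s_j\dd\tilde\pi_j
 =\sum_j\int|x-y_j|^2\dd\tilde\pi_j-NF(Y).
\end{equation}
In particular $\pi_j$ is concentrated on $\Lag_j$. Expanding the
squares gives, for $x\in\Lag_j$ and $x'\in\Lag_{j'}$,
\begin{equation}\label{eq:mono}
 2(x'-x)\cdot(y_{j'}-y_j)=s_j(x')+s_{j'}(x)\geq0.
\end{equation}

We use the norm $\|Y\|^2=\frac1N\sum_i|y_i|^2$, and we set
\[
 g(Y):=b(Y)-Y,\qquad
 \Var(Y):=\frac1N\sum_i\int|x-b_i|^2\dd\pi_i .
\]
Using $\pi$ as a competitor for another point cloud $X$, we get
\begin{equation}\label{eq:var}
 F(Y)=\Var(Y)+\|g(Y)\|^2,\qquad F(X)\leq\Var(Y)+\|b(Y)-X\|^2 .
\end{equation}

Given $i$ and $v$, we denote by $\pi',\varphi',s'_j,b'_j$ the
corresponding objects for $Y^{i,v}$. We put
\[
 D:=\sum_j\int s'_j\dd\pi_j\geq0,\qquad
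 D':=\sum_j\int s_j\dd\pi'_j\geq0 .
\]
Thus $D/N$ is the energy gained by updating the plan after the move.

\begin{lemma}\label{lem:move}
One has $D+D'=2v\cdot(b_i'-b_i)$ and
\[
 N\bigl(F(Y^{i,v})-F(Y)\bigr)=|v|^2-2v\cdot(b_i-y_i)-D .
\]
\end{lemma}

\begin{proof}
The second identity is \eqref{eq:slack} for the point cloud $Y^{i,v}$
and the plan $\pi$. Exchanging the two point clouds gives
$N(F(Y)-F(Y^{i,v}))=|v|^2+2v\cdot(b_i'-y_i-v)-D'$. The sum of the two
is the first identity.
\end{proof}

\begin{definition}[Chain]
A \emph{labelled point} is a pair $(x,j)$ with $x\in\Lag_j$. A
\emph{chain} is a sequence $(x_m,j_m)_{0\leq m\leq n}$ of labelled
points. Its \emph{steps} are the vectors $w_m=x_{m+1}-x_m$, and its
\emph{action} is $\Act=\sum_{m<n}w_m\cdot(y_{j_{m+1}}-y_{j_m})$.
\end{definition}

The action is additive under concatenation. With the convention
$w_{-1}=w_n=0$, a summation by parts gives
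\begin{equation}\label{eq:abel}
 \Act=\sum_{m=0}^{n-1}|w_m|^2
 +\sum_{m=0}^n(y_{j_m}-x_m)\cdot(w_{m-1}-w_m).
\end{equation}
A chain with short steps and few corners therefore has a small action,
whatever the shape of the cells that it crosses. The next lemma shows
that $D$ must be large if such chains join distant points of $\Lag_i$.

\begin{lemma}\label{lem:loop}
For every chain such that $j_0=j_n=i$,
\begin{equation}\label{eq:loop}
 v\cdot(x_0-x_n)\leq\frac12\sum_{m=1}^ns'_{j_m}(x_m)+\Act
 +|v|\sum_{m<n,\ j_m=i}|w_m| .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\sum_{m<n}\bigl(s_{j_m}(x_{m+1})-s_{j_{m+1}}(x_{m+1})\bigr)$,
and define $S'$ in the same way with the slacks $s'_j$. We have
$S\leq2\Act$ by \eqref{eq:mono}, and
$S'\geq-\sum_{m\geq1}s'_{j_m}(x_m)$. In both sums the functions
$\varphi,\varphi'$ cancel, and the weights telescope because $j_0=j_n$.
Setting $a(x)=|x-y_i-v|^2-|x-y_i|^2$, we obtain
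\[
 S'-S=a(x_0)-a(x_n)
 +\sum_{m<n,\ j_m=i}\bigl(a(x_{m+1})-a(x_m)\bigr).
\]
The function $a$ is affine with gradient $-2v$, and \eqref{eq:loop}
follows.
\end{proof}

Our chains will be random. Let $\theta_j$ be the density of $\pi_j/N$
with respect to $\mu$. After a modification on a negligible set,
$\sum_j\theta_j=1$ on $K$ and $\theta_j=0$ outside $\Lag_j$. To
\emph{label $x$ at random} is to give it the label $j$ with probability
$\theta_j(x)$. If random points $x_m$ are labelled at random, then for
every $\kappa>0$ and every function $\zeta\geq0$,
\begin{equation}\label{eq:label}
 \E\sum_m\delta_{x_m}\leq\kappa N\mu
 \quad\Longrightarrow\quad
 \E\sum_m\zeta(x_m,j_m)\leq\kappa\sum_j\int\zeta(x,j)\dd\pi_j(x).
\end{equation}
In particular $\E\sum_ms'_{j_m}(x_m)\leq\kappa D$, and the expected
number of points labelled $i$ is at most $\kappa$.

\section{Local minimizers of $F$}\label{sec:local}

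This section contains the proof of Theorem~\ref{th:local}. We assume
that the soup is well connected. Then $cr^k\leq\mu(\B(x,r))\leq Cr^k$
for $x\in K$ and $r\leq\diam K$.

\begin{remark}
The bound on the cells requires some connectedness. If $\mu$ gives mass
$\frac12$ to each of two disjoint triangles and $N$ is odd, then one
cell must meet both triangles.
\end{remark}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:paths}
Any two distinct points $p,q\in K$ are joined in $K$ by a random
polygonal path $\gamma$, depending measurably on $(p,q)$, with at most
$C$ segments and of length at most $C|p-q|$, such that for all Borel
$\zeta\geq0$,
\begin{equation}\label{eq:pencil}
 \E\int_\gamma\zeta\dd s\lesssim
 \int\zeta(x)\bigl(|x-p|^{1-k}+|x-q|^{1-k}\bigr)\dd\mu(x).
\end{equation}
If there is a single face, then $\gamma\subset\B(p,|p-q|)$.
\end{lemma}

\begin{proof}
Let $L=|p-q|$ and $\lambda=L/\diam K$. We begin with two facts in
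$\R^k$.

(a) Let $z\in\B(p,CL)$ be a random point with density
$\lesssim L^{-k}$. The point $p+t(z-p)$ lies in $\B(p,CtL)$ and has
density $\lesssim(tL)^{-k}$. Hence the expected length measure of
$[p,z]$ has density
$\lesssim L\int_{|x-p|/(CL)}^\infty(tL)^{-k}\dd t\lesssim|x-p|^{1-k}$.

(b) Let $\sigma^\circ$ be the image of a simplex $\sigma$ by the
homothety of ratio $\frac12$ about its centroid. Let $z$ be uniform in
$\sigma^\circ$, and let $z'$ be independent of $z$ and uniform in a
facet of $\sigma$. Then the expected length measure of $[z',z]$ has a
bounded density. Indeed, for $t\geq\frac12$ and fixed $z'$, the point
$(1-t)z'+tz$ has a bounded density. For $t\leq\frac12$ and fixed $z$,
the map $(z',t)\mapsto(1-t)z'+tz$ is injective, with Jacobian bounded
from below.

If there is a single face, we take the path $p,z,q$ with $z$ uniform in
$p+\lambda(K-p)$, and we apply (a) to both segments.

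Otherwise, let $p\in\sigma$ and $q\in\sigma'$, and assume first that
these simplices meet. By Hoffman's error bound for linear inequalities
\cite{Hoffman}, the point $o\in\sigma\cap\sigma'$ nearest to $p$
satisfies $|o-p|\lesssim\dist(p,\sigma')\leq L$. Choose distinct
simplices $\sigma=\sigma_0,\dots,\sigma_n=\sigma'$ containing $o$, with
consecutive ones sharing a facet. Draw independently $z_m$ uniform in
$\sigma_m^\circ$ and $z'_m$ uniform in $\sigma_{m-1}\cap\sigma_m$.
Apply to the path $z_0,z'_1,z_1,\dots,z'_n,z_n$ the homothety of center
$o$ and ratio $\lambda$, which maps each $\sigma_m$ into itself. Then
join $p$ and $q$ to its two ends. The two extreme segments are handled
by (a). By (b) and scaling, the others contribute a density
$\lesssim L^{1-k}\one_{\B(p,CL)}\lesssim|x-p|^{1-k}$.

If $\sigma\cap\sigma'=\emptyset$, then $L\geq c$. Since $K$ is
connected, $\sigma$ and $\sigma'$ are still joined by a sequence of
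simplices sharing facets, and we use the same path without the
homothety.
\end{proof}

If a probability measure $\alpha$ satisfies $\alpha\lesssim r^{-k}\mu$,
then $\int|x-p|^{1-k}\dd\alpha(p)\lesssim r^{1-k}$, as one sees by
splitting the integral at $|x-p|=r$. Consequently, if $p$ and $q$ are
random, with laws $\lesssim r^{-k}\mu$, then
\begin{equation}\label{eq:pencil2}
 \E\int_\gamma\zeta\dd s\lesssim r^{1-k}\int\zeta\dd\mu .
\end{equation}

\begin{lemma}\label{lem:slab}
Let $P\subset\R^k$ be a convex body, and let $e$ be the direction of a
diameter of $P$. A slab of width $r$ orthogonal to $e$ contains at most
a fraction $kr/\diam P$ of the volume of $P$.
\end{lemma}

\begin{proof}
Consider a section of $P$ orthogonal to $e$, of area $a$. With the two
ends of the diameter, it spans two cones in $P$ of total volume
$a\diam(P)/k$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $Y$ is stable, then $b_i=y_i$ for all $i$, the points $y_i$ are
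distinct, and $D\leq2|v|^2$ for $v$ small enough.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:move} gives
$0\leq D\leq|v|^2-2v\cdot(b_i-y_i)+o(|v|^2)$. This implies the first
and last claims, for every optimal plan. Suppose that $y_i=y_j$ with
$i\neq j$, and let $\alpha=(\pi_i+\pi_j)/2$. Replacing $\pi_i$ and
$\pi_j$ by $(1\pm e\cdot(x-y_i))\alpha$, with $e$ small, gives another
optimal plan. Since $\alpha$ is not a Dirac mass, its $i$th barycenter
differs from $y_i$ for a suitable $e$, a contradiction.
\end{proof}

\subsection{Proof of the bound on the cells}

\begin{proof}[Proof of Theorem~\ref{th:local}]
We compare the largest radius and the largest mean radius of the cells,
\[
 \ell:=\max_j\max_{x\in\Lag_j}|x-y_j|,\qquad
 \bar\ell:=\max_j\int|x-y_j|\dd\pi_j .
\]
Since $y_j=b_j$ lies in the convex hull of $K$, we have
$0<\bar\ell\leq\ell\leq\diam K$.

\smallskip\noindent\textbf{Step 1.} We show that
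$\bar\ell\lesssim h+\sqrt{h\ell}$. Fix an index $i$ and a unit vector
$e$. For small $t>0$, let $v=te$ and $r=t\sqrt{h/\ell}$. Draw $p$ and
$q$ independently from $\pi_i$, and join them by the path $\gamma$ of
Lemma~\ref{lem:paths}, parametrized by arc length. Let $U$ be uniform
in $[0,r]$ and independent of $\gamma$. We form a chain from $(p,i)$ to
$(q,i)$ whose intermediate points are
$\gamma(U),\gamma(U+r),\gamma(U+2r),\dots$, labelled at random.

Since $\pi_i\leq N\mu=h^{-k}\mu$, inequality \eqref{eq:pencil2} gives
\[
 \E\sum_{0<m<n}\delta_{x_m}\lesssim\frac{h^{1-k}}r\mu=\frac hrN\mu .
\]
All steps have length at most $r$, and $\E s_i'(q)\leq D$. By
\eqref{eq:label}, the first and third terms in the right-hand side of
\eqref{eq:loop} have expectations $\lesssim(1+h/r)D$ and
$\lesssim tr(1+h/r)$ respectively. The path has length $\lesssim\ell$
and at most $C$ segments, so that $w_{m-1}=w_m$ for all but $C$
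indices. Thus \eqref{eq:abel} gives $\Act\lesssim r\ell$. The
right-hand side of \eqref{eq:loop} is nonnegative, and $D\leq2t^2$.
Therefore
\[
 t\,\E\,[e\cdot(p-q)]_+\lesssim t^2+\frac{ht^2}r+r\ell+tr+th .
\]
We divide by $t$ and let $t\to0$. By Jensen's inequality and symmetry,
\[
 \int|e\cdot(x-y_i)|\dd\pi_i\leq2\,\E\,[e\cdot(p-q)]_+
 \lesssim h+\sqrt{h\ell}.
\]
The claim follows by summing over an orthonormal basis.

\smallskip\noindent\textbf{Step 2.} We show that
$\ell\lesssim\bar\ell$. This is not immediate, because a cell may be
disconnected and have a remote component of very small mass. Let
$a(x)=\min\{|x-y_j|\mid x\in\Lag_j\}\leq\ell$. By definition of
$\varphi$,
\begin{equation}\label{eq:lip}
 \varphi(x')-\varphi(x)\leq2a(x)|x'-x|+|x'-x|^2\qquad(x,x'\in K).
\end{equation}
Choose $j$ and $p,q\in\Lag_j$ such that $|q-y_j|=\ell$ and
$|p-y_j|\leq\bar\ell$. Then
$\varphi(q)-\varphi(p)\geq\ell^2-\bar\ell^2$. Draw $p'$ and $q'$
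independently, from $\mu$ conditioned on $\B(p,\ell/10)$ and on
$\B(q,\ell/10)$, and join them by a path $\gamma$ from
Lemma~\ref{lem:paths}. By \eqref{eq:lip}, both
$\varphi(p')-\varphi(p)$ and $\varphi(q)-\varphi(q')$ are at most
$\ell^2/4$. Moreover the Lipschitz function $\varphi\circ\gamma$ has
derivative at most $2a\circ\gamma$. With \eqref{eq:pencil2}, we get
\[
 \frac{\ell^2}2-\bar\ell^2\leq\E\bigl[\varphi(q')-\varphi(p')\bigr]
 \leq2\,\E\int_\gamma a\dd s
 \lesssim\ell^{1-k}\int_{\B(q,C\ell)}a\dd\mu .
\]
The cells that meet $\B(q,C\ell)$ lie in $\B(q,(C+2)\ell)$, so their
number is $\lesssim N\ell^k$. Each of them contributes at most
$\bar\ell/N$ to the last integral. Hence
$\ell^2\lesssim\bar\ell^2+\ell\bar\ell\leq2\ell\bar\ell$, as claimed.

Together, the two steps give $\ell\lesssim h+\sqrt{h\ell}$, that is
$\ell\lesssim h$. This is the first statement.

\smallskip\noindent\textbf{Step 3.} We now assume that the density
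$\rho$ is continuous on each face, and we localize Step~1. Let $C_1h$
bound the diameters of all the cells. For $\delta>0$, let $K_\delta$ be
the set of points of $K$ at distance at least $\delta$ from the
relative boundary of every face. Let $x_0\in K_\delta$ and
$h_0=(N\rho(x_0))^{-1/k}$. Fix an integer $n_0$, independent of $N$ and
$x_0$, such that $2^{-n_0}C_1h\leq h_0$. For $N$ large, uniformly in
$x_0$, the set $K\cap\B(x_0,(2n_0+2)C_1h)$ is a flat $k$-dimensional
ball on which $\frac12\leq\rho/\rho(x_0)\leq2$.

For $n\leq n_0$, let $\ell_n$ be the largest diameter of a cell meeting
$\B(x_0,2nC_1h)$. These cells and their neighbors lie in the flat ball.
They are therefore convex and contain their points $y_i=b_i$. As these
points are distinct, the cells have negligible overlaps and
$\pi_i=N\mu|_{\Lag_i}$. By Lemma~\ref{lem:slab},
$\diam\Lag_i\leq C_k\int|x-y_i|\dd\pi_i$.

Let $n<n_0$ and let $\Lag_i$ meet $\B(x_0,2nC_1h)$. We repeat Step~1
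with $e$ tangent to the face, using the paths $p,z,q$ where $z$ is
uniform in $K\cap\B(p,|p-q|)$. These paths stay in
$\B(x_0,2(n+1)C_1h)$, where the density of $N\mu$ is within a factor
$2$ of $h_0^{-k}$. We may thus replace $h$ by $h_0$ and $\ell$ by
$\ell_{n+1}$, with constants depending only on $k$:
\[
 \ell_n\leq C_k\bigl(h_0+\sqrt{h_0\ell_{n+1}}\bigr)
 \leq C_kh_0+\tfrac12\ell_{n+1}.
\]
By induction $\ell_0\leq C_kh_0$. If $x_0\in\Lag_i$, then $\pi_i$ also
has density at most $2h_0^{-k}$, so that $\int|x-y_i|^2\dd\pi_i$ lies
between $c_kh_0^2$ and $C_kh_0^2$. Furthermore $h_0^2$ is within a
factor $2$ of $h^2\int\rho^{-2/k}\dd\pi_i$. The fraction of cells that
miss $K_\delta$ is at most $\mu(K\setminus K_\delta)$, and they have
diameter at most $C_1h$. Choosing $\delta$ small and summing over the
cells, we obtain for $N$ large
\[
 c_kh^2\int\rho^{-2/k}\dd\mu\leq F(Y)\leq C_kh^2\int\rho^{-2/k}\dd\mu .
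\]
The same bounds hold for a global minimizer, which is stable. This
proves the second statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The plan $\pi$ moves no mass farther than $Ch$, which gives (1) in view
of \eqref{eq:lower}. For (2), integrate the Taylor expansion of $f$ at
$y_i$ against $\pi_i$. The linear term vanishes because $b_i=y_i$. For
(3), note that $\Lag_i$ is convex. The points of $\Lag_i$ within
distance $r$ of a supporting hyperplane have $\pi_i$-mass
$\lesssim Nrh^{d-1}=r/h$. The barycenter $y_i$ is therefore at distance
at least $ch$ from every such hyperplane.
\end{proof}

\section{Polyak--\L ojasiewicz inequality for $F$}\label{sec:pl}

We return to an arbitrary soup measure. Where $F$ is differentiable,
its gradient for the norm $\|\cdot\|$ is $-2g$. By
Remark~\ref{rem:strips}, the gradient at $Y$ does not control $F(Y)$.
The main result of this section is that it does, once we also take into
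account the gradient after moving a single point.

\begin{theorem}\label{th:pl}
There is a constant $A\geq1$, depending only on $\mu$ and $\Sigma$,
such that for every $Y\in(\R^d)^N$,
\[
 F(Y)\lesssim h^2+\|g(Y)\|^2
 +\frac1N\sum_{i=1}^N\E\,|g_i(Y^{i,v})|^2,
\]
where $v$ is uniformly distributed in $\B(0,Ah)$.
\end{theorem}

Inside a face we use straight chains. To pass from one face to another,
we go through another cell that meets both. The cells for which this is
impossible turn out to be too few to matter.

By mutual singularity, we can assign to each $x\in K$, in a Borel way,
a face $\sigma(x)\ni x$ such that $\sigma(x)=\sigma$ for
$\mu_\sigma$-almost every $x$. For $p\in K$, let $\omega$ be uniform in
$\sigma(p)$, give the point $x=(1-h)p+h\omega$ a random label $j$, and
set $R(p):=\E|x-y_j|$. Note that $1-h\geq1-2^{-1/k}$. If $p$ has law
$\mu$, the law of $x$ is therefore $\lesssim\mu$, and Jensen's
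inequality gives
\begin{equation}\label{eq:R}
 \int R^2\dd\mu\lesssim F(Y).
\end{equation}

\begin{lemma}\label{lem:tube}
Let $(p,j)$ and $(p',j')$ be labelled points with
$\sigma(p)=\sigma(p')$. They are joined by a random chain whose steps
have length $\lesssim h$, whose intermediate points are labelled at
random and satisfy $\E\sum\delta_{x_m}\lesssim N\mu$, and such that
\[
 \E\Act\lesssim h\bigl(h+|p-p'|+|p-y_j|+|p'-y_{j'}|+R(p)+R(p')\bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(p)$ and $n=\max(1,\lceil|p-p'|/h\rceil)$, and let
$\omega$ be uniform in $\sigma$. The intermediate points are
\[
 (1-h)\Bigl(p+\frac mn(p'-p)\Bigr)+h\omega\in\sigma,
 \qquad 0\leq m\leq n .
\]
Each of them is uniform in a translate of $h\sigma$, and has density
$\lesssim h^{-d_\sigma}\leq N$. If $n\geq2$, consecutive translates are
shifted by a fixed vector of length at least $(1-h)h/2$. The translates
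thus have bounded overlap, which gives the bound on
$\E\sum\delta_{x_m}$. In \eqref{eq:abel}, the first sum is
$\lesssim h(h+|p-p'|)$. Only the first two and the last two points of
the chain contribute to the second sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pl}]
The constant $A\geq1$ is fixed at the end of the proof. Until then, the
implicit constants do not depend on it. Let $\Pi$ be the law of the
triple $(i,p,q)$, where $i$ is uniform in $\{1,\dots,N\}$ and, given
$i$, the points $p,q$ are independent with law $\pi_i$. We set
\[
 Z(i,p,q):=|p-y_i|+|q-y_i|+R(p)+R(q)\geq|p-q| .
\]
By \eqref{eq:R}, $\int Z^2\dd\Pi\lesssim F(Y)$.

If $\sigma(p)\neq\sigma(q)$ and $|p-q|>h$, we define the \emph{type} of
the triple as $(\sigma(p),\sigma(q),L,Q)$. Here
$L\in\{h,2h,4h,\dots\}$ is such that $L<|p-q|\leq2L$, and $Q$ is the
half-open cube of the grid $L\mathbb Z^d$ that contains $p$. A type is
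\emph{light} if its $\Pi$-probability is less than $A/N$, and
\emph{heavy} otherwise. For a triple of heavy type, let $\bar Z$ be the
conditional mean of $Z$ over this type. For the other triples let
$\bar Z=0$. By Jensen's inequality, $\int\bar Z^2\dd\Pi\lesssim F(Y)$.

\smallskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:light}
 \int_{\mathrm{light}}|p-q|^2\dd\Pi\lesssim Ah^2 .
\end{equation}
A light type contributes at most $4AL^2/N$. For a given
$L\leq\diam K$, the number of types is $\lesssim L^{-k}$. If $k\geq3$,
we conclude with $\sum_{L\geq h}L^{2-k}/N\lesssim h^2$.

If $k=2$, all the faces have dimension two. Let $\sigma\neq\sigma'$. If
they span different planes, choose an affine function $f$ that vanishes
on $\sigma'$ but not identically on $\sigma$. If they span the same
plane, their relative interiors are disjoint. We then choose an affine
function $f$, non-constant on this plane, with $f\geq0$ on $\sigma$ and
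$f\leq0$ on $\sigma'$. In both cases, a triple of type
$(\sigma,\sigma',L,Q)$ satisfies $|f(p)|\leq|f(p)-f(q)|\lesssim L$.
Thus $p$ lies in a strip of $\sigma$ of width $\lesssim L$, or else $f$
is constant on $\sigma$ and $L\geq c$. The number of types with a given
$L$ is therefore $\lesssim1/L$. We conclude with
$\sum_{L\leq\diam K}L/N\lesssim1/N=h^2$.

\smallskip\noindent\textbf{Step 2.} Let
$\Gamma:=Ah+Z+\bar Z+A|p-q|\one_{\mathrm{light}}$. We show that for all
$i$, all $|v|\leq Ah$ and all $p,q\in\Lag_i$,
\begin{equation}\label{eq:key}
 v\cdot(p-q)\leq\tfrac12s_i'(q)+CD+Ch\,\Gamma(i,p,q).
\end{equation}
If $|p-q|\leq h$ or if the type is light, this follows from
$v\cdot(p-q)\leq Ah|p-q|$.

If $\sigma(p)=\sigma(q)$, we apply \eqref{eq:loop} to the chain of
Lemma~\ref{lem:tube} from $(p,i)$ to $(q,i)$. By \eqref{eq:label}, the
three terms have expectations at most $\frac12s'_i(q)+CD$, $Ch(h+Z)$
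and $CAh^2$.

In the remaining case the type is heavy. Draw a second triple
$(j,p',q')$ from $\Pi$ conditioned on this type. Its law is at most
$(N/A)\Pi$, so that
\[
 \mathbb P(j=i)\leq\frac1A,\qquad
 \E\bigl[s'_j(p')+s'_j(q')\bigr]\leq\frac{2D}A,\qquad
 \E Z(j,p',q')=\bar Z(i,p,q).
\]
Moreover $|p-p'|+|q-q'|\lesssim L\leq Z(i,p,q)$. We concatenate the
chain of Lemma~\ref{lem:tube} from $(p,i)$ to $(p',j)$, the single step
from $(p',j)$ to $(q',j)$, and the chain of Lemma~\ref{lem:tube} from
$(q',j)$ to $(q,i)$. The first term of \eqref{eq:loop} again has
expectation at most $\frac12s'_i(q)+CD$. The middle step has zero
action, because its two labels are equal. Hence
$\E\Act\lesssim h(h+Z+\bar Z)$. In the third term, the short steps
contribute $\lesssim Ah^2$, and the middle step contributes at most
$Ah\cdot2L\cdot\mathbb P(j=i)\leq2hZ$. This proves \eqref{eq:key}.

\smallskip\noindent\textbf{Step 3.} We integrate \eqref{eq:key} in $q$.
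Since $\int s_i'\dd\pi_i\leq D\leq2Ah|b'_i-b_i|$ by
Lemma~\ref{lem:move}, we get
\[
 [v\cdot(p-b_i)]_+\lesssim Ah|b_i'-b_i|
 +h\int\Gamma(i,p,q)\dd\pi_i(q).
\]
When $v$ is uniform in $\B(0,Ah)$, the mean square of the left-hand
side equals $(Ah)^2|p-b_i|^2/(2d+4)$. We square, average over $v$, $p$
and $i$, and use \eqref{eq:light}:
\[
 \Var(Y)\leq\frac CN\sum_i\E|b_i'-b_i|^2+\frac C{A^2}F(Y)+CAh^2 .
\]
We now fix $A$ such that $C/A^2\leq\frac12$. The theorem follows from
\eqref{eq:var} and from
$|b'_i-b_i|\leq|g_i(Y^{i,v})|+|g_i(Y)|+Ah$.
\end{proof}

\section{Trace of the Hessian of $F$}\label{sec:trace}

In this section the soup consists of one convex body $K$, and $k=d$. We
fix a point cloud $Y\in K^N$ with distinct points, at which $b$ is
differentiable. The cells are then convex bodies with disjoint
interiors, and $\pi_i=N\mu|_{\Lag_i}$. The Hessian of $F$ is
$2(\mathrm{Id}-\mathrm Db)$. We set
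\[
 \lambda_i:=\tr\frac{\partial b_i}{\partial y_i}(Y),\qquad
 \Lambda(Y):=\frac1N\sum_i\lambda_i=\frac1N\tr\mathrm Db(Y).
\]
By Lemma~\ref{lem:move}, the quadratic form of
$\partial b_i/\partial y_i$ is nonnegative, and
\begin{equation}\label{eq:DD}
 D+D'\leq2\lambda_i|v|^2+o(|v|^2).
\end{equation}
The following theorem says that if the energy is large and the gradient
is small, then $F$ is strongly concave on average over all directions.

\begin{theorem}\label{th:trace}
Under these assumptions,
$\Var(Y)\lesssim h\sqrt{(1+\Lambda(Y))\,F(Y)}$.
\end{theorem}

\subsection{Preliminary lemmas}
Let $T$ be the transport map, equal to $y_j$ on $\Lag_j$. The function
\[
 u(x):=|x|^2-\varphi(x)=\max_j\bigl(2x\cdot y_j-|y_j|^2-\psi_j\bigr)
\]
is convex on $\R^d$, with $\nabla u=2T$ almost everywhere on $K$. Its
Laplacian $\Delta u$ is a nonnegative measure, with bounded density
with respect to $\Haus^{d-1}$ on the hyperplanes $\{s_j=s_{j'}\}$. Each
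of these hyperplanes separates two cells of positive volume, so it
meets the interior of $K$. It follows that $\Delta u(\partial K)=0$.

For $L\in2^{\mathbb Z}$, let $I_L$ be the set of indices $i$ such that
$L/2<\diam\Lag_i\leq L$. Let $U_L$ be the set of points of $K$ within
distance $2L$ of $\bigcup_{i\in I_L}\Lag_i$.

\begin{lemma}\label{lem:weight}
One has $\sum_LL^2\Delta u(U_L)\lesssim F(Y)$.
\end{lemma}

\begin{proof}
Consider the $\frac1{24}$-Lipschitz function
\[
 M(x):=\max_j\max_{x'\in\Lag_j}
 \Bigl(|x'-y_j|-\frac1{24}|x-x'|\Bigr).
\]
On $K$ it satisfies $M(x)\geq|T(x)-x|$. If $i\in I_L$, then $\Lag_i$
contains a point at distance at least $L/4$ from $y_i$. Hence
$M\geq L/8$ on $U_L$, and $\sum_LL^2\one_{U_L}\lesssim M^2$. Let
$\mathbf n$ be the outer normal to $K$. The divergence theorem on each
cell gives
\[
 \frac12\int_KM^2\dd\Delta u
 =\int_K\bigl(d\,M^2-(T-x)\cdot\nabla M^2\bigr)\dd x
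 +\int_{\partial K}M^2\,(T-x)\cdot\mathbf n\dd\Haus^{d-1}.
\]
The boundary term is nonpositive, because $T$ takes its values in the
convex set $K$. It remains to prove that
$\int_KM^2\dd x\lesssim F(Y)$.

Let $x\in K$, let $(x',j)$ attain the maximum in $M(x)$, and put
$a=|x'-y_j|$. Then $M(x)\leq a$ and $|x-x'|\leq24a$. Let $o\in K$ be
the midpoint of $[x',y_j]$. For $z\in K\cap\B(o,a/4)$, inequality
\eqref{eq:mono} gives
\[
 (T(z)-z)\cdot(z-x')\geq(y_j-z)\cdot(z-x')
 =\frac{a^2}4-|z-o|^2\geq\frac{3a^2}{16}.
\]
Thus $|T(z)-z|\geq a/4$ on a subset of $K\cap\B(x,25a)$ of volume at
least $ca^d$. This shows that $M$ is at most $C$ times the
Hardy--Littlewood maximal function of $|T-\mathrm{id}|\one_K$. We
conclude by the boundedness of the maximal operator on $L^2(\R^d)$.
\end{proof}

\begin{lemma}\label{lem:grad}
Fix an index $i$ and a unit vector $e$, and let
$f_t=\varphi'-\varphi$ for $v=te$. For every continuous function
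$\zeta\geq0$ on $K$ and every $\kappa>0$,
\[
 \limsup_{t\to0^+}\frac1t\int_K\zeta\,|\nabla f_t|\dd x
 \lesssim\Bigl(1+\frac{\lambda_i}\kappa\Bigr)h^d\max_K\zeta
 +\kappa\int_K\zeta\dd\Delta u .
\]
\end{lemma}

\begin{proof}
For $t$ small, the points of $Y^{i,v}$ are distinct. Almost every
$x\in K$ then lies in a unique cell for $Y$ and in a unique cell for
$Y^{i,v}$. Calling their indices $j$ and $j'$, we have
$|\nabla f_t(x)|\leq2t\one_{j'=i}+2|y_{j'}-y_j|$. For every vector $w$,
\[
 u(x+w)\geq u(x)-s_{j'}(x)+2w\cdot y_{j'},\qquad
 u(x-w)\geq u(x)-2w\cdot y_j .
\]
We add these inequalities and take $w=\pm\kappa te_m$, where $(e_m)$ is
the canonical basis. This gives
\[
 \frac1t|\nabla f_t(x)|\lesssim\one_{j'=i}
 +\frac{s_{j'}(x)}{\kappa t^2}
 +\kappa\sum_{m=1}^d
 \frac{u(x+\kappa te_m)+u(x-\kappa te_m)-2u(x)}{(\kappa t)^2}.
\]
The integral over $K$ of the first term is $\lesssim h^d$. That of the
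second term is $\lesssim h^dD'/(\kappa t^2)$, which is controlled by
\eqref{eq:DD}. The last sum is nonnegative, and converges weakly to the
measure $\Delta u$ on $\R^d$ as $t\to0$. The result follows because
$\zeta\one_K$ is upper semicontinuous with compact support.
\end{proof}

\subsection{Proof of the trace inequality}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
\textbf{Step 1.} We first estimate a single cell. Let $i\in I_L$, let
$e$ be the direction of a diameter of $\Lag_i$, and let $p,q$ be
independent with law $\pi_i$. In what follows, $r$ ranges over the
elements of $2^{\mathbb Z}$ that are at most $2L$.
Lemma~\ref{lem:slab} and the bound $\pi_i\leq N\mu$ imply that
$\E|e\cdot(p-q)|\geq cL$, and that the continuous functions
$\zeta_{i,r}(x):=\pi_i(\B(x,r))$ satisfy
\[
 \zeta_{i,r}\lesssim\beta_r:=\min\bigl(r/L,(r/h)^d\bigr).
\]
On $\Lag_i$, the function $f_t(x)+2te\cdot x+s_i'(x)$ is constant.
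Hence
\[
 2t\,\E|e\cdot(p-q)|\leq2D+\E|f_t(p)-f_t(q)| .
\]
The paths of Lemma~\ref{lem:paths} stay within distance $2L$ of $p$ and
of $q$. Integrating $|\nabla f_t|$ along them and decomposing the
kernel in \eqref{eq:pencil} dyadically, we get
\[
 \E|f_t(p)-f_t(q)|\lesssim
 \sum_rr^{1-d}\int_K\zeta_{i,r}|\nabla f_t|\dd x .
\]
We divide by $t$ and let $t\to0$, recalling that $D=O(t^2)$. The upper
limit can be taken term by term. Indeed,
$\sum_{r\leq r_0}r^{1-d}\zeta_{i,r}\lesssim Nr_0$, and
$t^{-1}\int_K|\nabla f_t|$ remains bounded by Lemma~\ref{lem:grad}.
Since $\sum_rr^{1-d}\beta_rh^d\lesssim h$, the same lemma gives, for
any numbers $\kappa_r>0$,
\begin{equation}\label{eq:cell}
 L\lesssim h+\sum_rr^{1-d}\Bigl(\frac{\beta_rh^d\lambda_i}{\kappa_r}
 +\kappa_r\int_K\zeta_{i,r}\dd\Delta u\Bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We now sum over the cells. Let
$n_L=|I_L|/N$ and $\Lambda_L=\frac1N\sum_{i\in I_L}\lambda_i$. On $K$
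we have $\frac1N\sum_{i\in I_L}\zeta_{i,r}\lesssim r^d\one_{U_L}$. We
sum \eqref{eq:cell} over $i\in I_L$, divide by $N$, and optimize in
each $\kappa_r$:
\[
 Ln_L\lesssim hn_L
 +\sum_r\sqrt{r^{2-d}\beta_rh^d\,\Lambda_L\,\Delta u(U_L)} .
\]
The minimum $\beta_r$ is at most the weighted geometric mean
$(r/L)^{2/d}(r/h)^{d-2}$, so that
$r^{2-d}\beta_rh^d\leq h^2(r/L)^{2/d}$. The sum over $r$ is therefore
$\lesssim h\sqrt{\Lambda_L\Delta u(U_L)}$. We multiply by $L$ and sum
over $L$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:weight},
the quantity $S=\sum_LL^2n_L$ satisfies
\[
 S\lesssim h\sqrt S+h\sqrt{\Lambda(Y)F(Y)} .
\]
Finally $\Var(Y)\leq S$, and the bound $\E|e\cdot(p-q)|\geq cL$ gives
$S\lesssim\Var(Y)\leq F(Y)$.
\end{proof}

\section{Convergence analysis}\label{sec:conv}

We now deduce the two convergence results. For Algorithm~\ref{algo},
the jitter turns the last term of Theorem~\ref{th:pl} into an ordinary
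gradient term.

\begin{proof}[Proof of Theorem~\ref{th:lloyd}]
We condition on $Y^n$ and put $X=Y^n+\xi$. Let $\vartheta$ be the
probability measure with density proportional to $e^{-|x|/h}$, and let
$v$ be uniform in $\B(0,Ah)$ and independent of $\xi$. The law of $v$
is $\lesssim\vartheta$, and a translate of $\vartheta$ by at most $Ah$
is at most $e^A\vartheta$. The law of $\xi_i+v$ is therefore
$\lesssim\vartheta$, whereas the law of $\xi_i$ is at least
$\varepsilon\vartheta$. By independence,
\[
 \E|g_i(X^{i,v})|^2\lesssim\varepsilon^{-1}\E|g_i(X)|^2 .
\]
Applying Theorem~\ref{th:pl} to $X$, we find a constant $C_2\geq1$ such
that
\[
 \E F(X)\leq C_2h^2+C_2\varepsilon^{-1}\E\|g(X)\|^2 .
\]
By \eqref{eq:var}, $F(Y^{n+1})\leq F(X)-\|g(X)\|^2$. Since $\xi$ is
centered, \eqref{eq:var} also gives
$\E F(X)\leq F(Y^n)+\E\|\xi\|^2\leq F(Y^n)+C\varepsilon h^2$. Hence
\[
 \E F(Y^{n+1})\leq\Bigl(1-\frac\varepsilon{C_2}\Bigr)\E F(X)
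 +\varepsilon h^2
 \leq\Bigl(1-\frac\varepsilon{C_2}\Bigr)F(Y^n)+C\varepsilon h^2 .
\]
The theorem follows by induction on $n$.
\end{proof}

For gradient descent, Theorem~\ref{th:trace} provides an alternative.
As long as the energy is large, each step either decreases it by a
definite factor or expands volumes in $K^N$. The first case cannot
occur too often, and the second can occur often only for a small set of
initial point clouds.

\begin{proof}[Proof of Theorem~\ref{th:gd}]
Let $\Psi=(1-\tau)\mathrm{Id}+\tau b$, which maps $K^N$ into itself. By
\eqref{eq:var},
\begin{equation}\label{eq:descent}
 F(\Psi(Y))\leq\Var(Y)+(1-\tau)^2\|g(Y)\|^2
 \leq F(Y)-\tau\|g(Y)\|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 1.} We estimate the Jacobian of $\Psi$.
By \eqref{eq:var}, $b(Y)$ is a subgradient at $Y$ of the function
$\frac12(\|\cdot\|^2-F)$, which is therefore convex. Thus $b$ is
monotone, and $\|\Psi(Y)-\Psi(X)\|\geq(1-\tau)\|Y-X\|$. In particular
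$\Psi$ is injective, and preimages of negligible sets are negligible.
By Alexandrov's theorem \cite[Theorem~14.25]{Villani}, $b$ is
differentiable almost everywhere, with a symmetric positive
semidefinite differential. For almost every $Y^0$, all the iterates are
such points of differentiability, and consist of distinct points. At
these point clouds, since $\tau\leq\frac12$ and $\tau N\leq1$,
\begin{equation}\label{eq:det}
 \det\mathrm D\Psi\geq(1-\tau)^{dN}(1+\tau N\Lambda)
 \geq e^{-2d\tau N}(1+\Lambda)^{\tau N}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} Call an index $m$ \emph{expanding}
if $1+\Lambda(Y^m)\geq e^{4d+2}$. By Theorem~\ref{th:trace}, there is a
constant $C_0\geq\diam(K)^2$ with the following property: if $m$ is not
expanding and $F(Y^m)>C_0h^2$, then $\Var(Y^m)\leq F(Y^m)/2$. In that
case \eqref{eq:var} and \eqref{eq:descent} give
$F(Y^{m+1})\leq e^{-\tau/2}F(Y^m)$.

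Let $\Omega$ be the set of $Y^0\in K^N$, outside the negligible set of
Step~1, such that $F(Y^n)>C_0h^2$. For $Y^0\in\Omega$ we have
$F(Y^m)>C_0h^2$ for all $m\leq n$, by \eqref{eq:descent}. At least half
of the indices $m<n$ are then expanding. Otherwise we would have
\[
 F(Y^n)\leq e^{-n\tau/4}\diam(K)^2\leq\diam(K)^2/N\leq C_0h^2 .
\]
By \eqref{eq:det} and the chain rule,
\[
 \det\mathrm D\Psi^n\geq e^{-2d\tau Nn}\,e^{(2d+1)\tau Nn}
 =e^{n\tau N}\quad\text{on }\Omega .
\]
The map $\Psi^n$ is injective, and differentiable at each point of
$\Omega$. The area formula \cite[3.1.8 and 3.2.5]{Federer} gives
\[
 \vol(K^N)\geq\vol(\Psi^n(\Omega))
 =\int_\Omega\det\mathrm D\Psi^n\geq e^{n\tau N}\vol(\Omega).
\]
This is the first statement. The second follows by letting
$n\to\infty$, since $F(Y^n)$ is non-increasing.
\end{proof}

\begin{remark}
Two questions remain open. First, our results do not cover Lloyd's
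algorithm with $\tau=1$ and no jitter, started from a random point
cloud. The map $b$ is not injective, so the last proof does not apply
to it. Second, we do not know the best constant $C_k$ in
Theorem~\ref{th:local}, even for $k=2$.
\end{remark}

\end{document}
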